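\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bd}{\partial}
\newcommand{\td}[1]{\tilde{#1}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Alexander polynomials of disk knots:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Friedman's classification of the Alexander polynomials of locally-flat disk knots $D^{n-2}\subset D^n$, or equivalently of sphere knots with point singularities. Necessity comes directly from Poincar\'e--Lefschetz duality. Sufficiency comes from two explicit constructions: a cancelling pair of handles, and a classical knot twist-spun about a product of pairs of pants. No dimension is exceptional. We thereby also settle the case $n=5$, which Friedman left open, and we show that his extra condition on the middle dimension polynomial follows from the other conditions.
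\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Background.}
A PL knot $S^{n-2}\subset S^n$ that is locally-flat except at finitely many points has the same complement, up to homotopy, as a locally-flat proper disk knot $L\cong D^{n-2}\subset D^n$. Such a disk knot has three families of Alexander polynomials. Let $C$ be its exterior, let $X=C\cap\bd D^n$, and let $\td C$ and $\td X$ be the infinite cyclic covers. For $i>0$ the groups
\[
H_i(\td C;\Q),\qquad H_i(\td C,\td X;\Q),\qquad H_i(\td X;\Q)
\]
are torsion modules over $\Gamma=\Q[t,t^{-1}]$. Their orders, scaled to be primitive in $\Lambda=\Z[t,t^{-1}]$, are denoted $\lambda_i$, $\mu_i$, and $\nu_i$. We write $p\sim p_1$ when $p=\pm t^jp_1$, and $\bar p(t)=p(t^{-1})$.

The polynomials of classical knots were determined by Seifert \cite{Se}, and those of locally-flat sphere knots in all dimensions by Levine \cite{L66}. Sumners \cite{Su66,Su70} constructed disk knots with prescribed $\lambda_i$. Friedman \cite[Theorem 1.1]{F03} then characterized the three families together when $n\neq5$. He obtains the necessary conditions from Seifert hypersurfaces and their linking matrices. His realization uses surgery, relative surgery, the $h$-cobordism theorem, and Levine's theorem for sphere knots. In the middle dimension it also uses Levine's realization of Hermitian pairings \cite{L77}, which is not available when $n=5$. We know of no later proof.

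We prove the following, without using any of those realization theorems other than Seifert's.

\begin{theorem}\label{T: main}
Let $n\geq3$, and let $\lambda_i,\mu_i$ for $0<i<n-1$ and $\nu_j$ for $0<j<n-2$ be primitive elements of $\Lambda$. They are the Alexander polynomials of a locally-flat disk knot $D^{n-2}\subset D^n$ if and only if there are $a_{i-1},b_i,c_i\in\Lambda$, $0<i<n-1$, such that:
\begin{enumerate}
\item[(1)] $\nu_j\sim a_jb_j$, \ $\lambda_i\sim b_ic_i$, \ and $\mu_i\sim c_ia_{i-1}$;
\item[(2)] $c_i\sim\bar c_{n-1-i}$ and $a_{i-1}\sim\bar b_{n-1-i}$;
\item[(3)] $a_0=1$, and all of $a_{i-1},b_i,c_i$ take the value $\pm1$ at $t=1$.
\end{enumerate}
The knot can be chosen smooth. If $n=2q+1$ with $q$ even, then {\rm(2)} and {\rm(3)} imply the following, for a suitable representative $c_q$ of its similarity class:
\begin{enumerate}
\item[(4)] $c_q=\det M$, where $M=-(R^{-1})'\tau R\,t-\tau'$ and $\tau$, $R$, $(R^{-1})'\tau R$ are integer matrices with $\det R\neq0$. Moreover, for some integers $\rho$ and $\omega\geq0$, the fraction $(1-t)^\omega\rho/c_q$ is the discriminant of a skew Hermitian form $A\times A\to Q(\Lambda)/\Lambda$, where $A$ is a finitely generated $\Lambda$-module on which $t-1$ is invertible.
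\end{enumerate}
\end{theorem}

Here a prime denotes transpose and $Q(\Lambda)$ is the field of fractions. As in \cite{F03}, a discriminant is the determinant of a matrix representing the form on a set of generators.

Friedman's theorem says that (1)--(4) are necessary, and that they are sufficient if $n\neq5$ or if $|c_2(-1)|$ is an odd square. Theorem \ref{T: main} contains all of this. We do not reprove the other results of \cite{F03}, on realizing integral modules with their pairings and on singular sets of positive dimension.

The paper is arranged as follows.

\paragraph{Section \ref{S: alg}: Polynomials and coefficients.}
A polynomial with $p(1)=\pm1$ vanishes at neither $1$ nor $-1$, so nothing is lost by inverting $t^2-1$. Inverting $t-1$ is standard (see \cite{L77}) and makes meridians acyclic. Inverting $t+1$ as well makes circles of linking number two acyclic.

\paragraph{Section \ref{S: disk}: The classification for disk knots.}
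Section \ref{S: nec} proves necessity by the duality methods of Blanchfield \cite{B57}, Milnor \cite{M68}, and Levine \cite{L77}.

Section \ref{S: real} realizes everything except the middle dimension polynomial $c_q$, $n=2q+1$. Attaching a cancelling pair of handles in the complement of a trivial disk is the method of Levine and Sumners, also used in \cite{F03}; compare the ribbon disks of \cite{AMY}. We write down an attaching sphere that is visibly standard. One construction then covers every degree, with no stable range and no $h$-cobordism theorem.

Section \ref{S: mid} contains the main new idea. With our coefficients, a pair of pants whose cuffs have winding numbers $1,1,2$ has acyclic boundary, and its only homology is a free module of rank one in degree one. Twist-spinning a classical knot about a product of $q-1$ such surfaces therefore moves its Alexander module to degree $q$ and creates nothing else. The spinning operation is Friedman's frame twist-spinning \cite{F03}, which extends constructions of Zeeman \cite{Z65} and Roseman \cite{R89}. We apply it to a manifold with boundary; for the case of an interval, see \cite{FO,MM}. Condition (4), which Friedman considered for quadratic polynomials, is then verified in general by a matrix identity.

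Section \ref{S: concl} assembles the proof.

\section{Polynomials and coefficients}\label{S: alg}

Call $p\in\Lambda$ \emph{admissible} if $p(1)=\pm1$. Such a $p$ is primitive, its factors in $\Lambda$ are admissible, and $p(-1)$ is odd. Put
\[
\Omega=\Q[t,t^{-1},(t^2-1)^{-1}].
\]
This is a principal ideal domain, flat over $\Lambda$, with the involution $p\mapsto\bar p$. Admissible polynomials are prime to $t^2-1$. So Gauss's lemma shows that any divisor in $\Omega$ of an admissible polynomial has an admissible associate, unique up to $\sim$.

The \emph{order} of a torsion module $\bigoplus_k\Omega/(p_k)$ is $\prod_kp_k$, and likewise over $\Gamma$. Orders are multiplicative in short exact sequences.

Let $W$ be a space with a class $\ell\in H^1(W;\Z)$, and let $\td W$ be the associated $\Z$-cover. For subspaces of a knot complement, $\ell$ is the linking number with the knot. We write
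\[
\HH_i(W)=H_i(\td W;\Z)\otimes_\Lambda\Omega,
\]
and similarly for pairs. This is homology with local coefficients in $\Omega$, so the Mayer--Vietoris sequence and the K\"unneth theorem over $\Omega$ apply. We call $W$ \emph{acyclic} if $\HH_*(W)=0$. Attaching an acyclic space along an acyclic subspace does not change $\HH_*$.

\begin{lemma}\label{L: acyclic}
If $\ell$ takes the value $w\in\{\pm1,\pm2\}$ on the second factor of $W\times S^1$, then $W\times S^1$ is acyclic.
\end{lemma}

\begin{proof}
The chain complex of the circle is $t^w-1\colon\Omega\to\Omega$, an isomorphism. Apply the K\"unneth theorem.
\end{proof}

\begin{lemma}\label{L: norm}
Let $(W,W_0)$ be a finite simplicial pair with $H_*(W,W_0;\Z)=0$. Then each $H_i(\td W,\td W_0;\Q)$ is a finitely generated torsion $\Gamma$-module, and its primitive order is admissible.
\end{lemma}

\begin{proof}
The module $H=H_i(\td W,\td W_0;\Z)$ is finitely generated over the Noetherian ring $\Lambda$. Milnor's exact sequence \cite{M68}, which comes from
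\[
0\to C_*(\td W,\td W_0)\xrightarrow{\,t-1\,}C_*(\td W,\td W_0)\to C_*(W,W_0)\to0,
\]
shows that $(t-1)H=H$. A column $x$ of generators therefore satisfies $x=(t-1)Tx$ for some matrix $T$ over $\Lambda$. So $f=\det(I-(t-1)T)$ annihilates $H$, and $f(1)=1$. The primitive order of $H\otimes\Q$ divides a power of $f$ in $\Gamma$, and hence in $\Lambda$ by Gauss's lemma.
\end{proof}

\section{The classification for disk knots}\label{S: disk}

\subsection{Necessary conditions}\label{S: nec}

Let $L\subset D^n$ be a locally-flat disk knot with an oriented meridian $m\subset X$. By Alexander duality, $m\subset X\subset C$ are homology equivalences. Apply Lemma \ref{L: norm} to $(C,m)$, $(C,X)$, and $(X,m)$. Since $\td m\cong\R$, we find that $\lambda_i$, $\mu_i$, and $\nu_i$ are admissible for $i>0$. They are therefore determined by the $\Omega$-modules in the exact sequence
\[
\cdots\to\HH_i(X)\xrightarrow{\,f_i\,}\HH_i(C)\xrightarrow{\,g_i\,}\HH_i(C,X)\to\HH_{i-1}(X)\to\cdots.
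\]
These modules vanish for $i\leq0$, because $t-1$ annihilates $H_0(\td C)$ and $H_0(\td X)$. For each $i\in\Z$, define the \emph{subpolynomials} $a_i$, $b_i$, and $c_i$ of $L$ to be the admissible orders of $\ker f_i$, $\operatorname{im}f_i$, and $\operatorname{im}g_i$. Conditions (1) and (3) then hold by exactness.

\begin{proposition}\label{P: dual}
For all $i\in\Z$, we have $c_i\sim\bar c_{n-1-i}$ and $a_{i-1}\sim\bar b_{n-1-i}$.
\end{proposition}

\begin{proof}
The boundary $\bd C$ is the union of $X$ and $L\times S^1$ along $\bd L\times S^1$. By Lemma \ref{L: acyclic}, we may replace $X$ by $\bd C$ in the sequence above.

For a finitely generated torsion $\Omega$-module $H$, let $H^*$ be $\Ext^1_\Omega(H,\Omega)$ with the conjugate module structure. This contravariant functor is exact on such modules and takes $\Omega/(p)$ to $\Omega/(\bar p)$. Poincar\'e--Lefschetz duality with local coefficients, followed by the universal coefficient theorem, gives
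\[
\HH_i(C)\cong\HH_{n-1-i}(C,\bd C)^*,\qquad \HH_i(C,\bd C)\cong\HH_{n-1-i}(C)^*.
\]
No Hom terms occur, since all the homology is torsion. By naturality, these isomorphisms identify $g_i$ with $g_{n-1-i}^*$, so $c_i\sim\bar c_{n-1-i}$. The second isomorphism gives $c_ia_{i-1}\sim\bar b_{n-1-i}\bar c_{n-1-i}$. Now cancel $c_i$.
\end{proof}

In particular, the $b_i$ and $c_i$ determine all the other polynomials. Also $a_i\sim b_i\sim1$ unless $0<i<n-2$, and $c_i\sim1$ unless $0<i<n-1$.

\subsection{Realization by handles}\label{S: real}

From now on our knots are smooth, and corners are rounded without comment. A smooth triangulation turns them into locally-flat PL knots. We use $C$ and $X$ also for the complements $D^n-L$ and $\bd D^n-\bd L$, which are homotopy equivalent to the exteriors.

\begin{lemma}\label{L: sum}
The subpolynomials are multiplicative under boundary connected sum.
\end{lemma}

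\begin{proof}
The sum of $L_1$ and $L_2$ is formed by identifying standard ball pairs $(\beta,\beta\cap L_k)\cong(D^{n-1},D^{n-3})$ in their boundaries, respecting the orientations of meridians. Both $\beta-L_k$ and $\bd\beta-L_k$ retract by deformation to a meridian, so they are acyclic. Now $C=C_1\cup C_2$ with $C_1\cap C_2=X_1\cap X_2=\beta-L_k$, and $X_1\cup X_2$ is $X$ with $\beta-L_k$ attached along $\bd\beta-L_k$. By Mayer--Vietoris, the map $f_i$ for the sum is the direct sum of the maps $f_i$ for $L_1$ and $L_2$. Its kernel, image, and cokernel have orders $a_i$, $b_i$, and $c_i$.
\end{proof}

\begin{proposition}\label{P: b}
Let $1\leq k\leq n-3$ and let $p$ be admissible. There is a disk knot in $D^n$ with $b_k\sim p$ and with all other $b_i$, and all $c_i$, similar to $1$.
\end{proposition}

\begin{proof}
We may assume that $p(1)=1$. Then
\[
p=\sum_{i=0}^{2e}(-1)^it^{h_i}
\]
for some $e\geq0$ and some integers $h_i$, not necessarily distinct. Put $l=n-1-k\geq2$ and $Y=S^k\times D^{l+1}$.

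\emph{The disk.} Choose a $k$-disk $d\subset S^k$, and let $G\subset S^l$ be a hemisphere of the equator. Then $F=d\times G$ is an $(n-2)$-disk in $\bd Y$. Push its interior into $Y$ to obtain a proper disk $L$, so that $F\cup L$ bounds an $(n-1)$-ball $B$. Since $L$ is standard in a half-ball neighborhood of $B$, we have $Y-L\simeq S^k\vee S^1$.

Let $\ell$ be the intersection number with $B$. The associated cover of $Y-L$ is homotopy equivalent to a line with a $k$-sphere attached at each integer. Its reduced integral homology is thus a free $\Lambda$-module on one generator $\alpha$, of degree $k$. The preimage of $Y-B$ consists of disjoint sheets $U_h=t^hU_0$, $h\in\Z$. Since $S^l-G$ is connected, we can choose $\alpha$ so that, for every $x\in S^l-G$, the lift of $S^k\times x$ to $U_h$ represents $t^h\alpha$.

\emph{The attaching sphere.} Identify $S^l-\bd G$ with $S^1\times\R^{l-1}$ so that $\inte G=1\times\R^{l-1}$. Choose a smooth $\phi\colon\R\to\R$ with $\phi(i)=h_i+\frac12$ for $0\leq i\leq2e$, and set
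\[
\gamma(u)=\bigl(\exp(2\pi\sqrt{-1}\,\phi(u)),\,u,0,\dots,0\bigr).
\]
The path $\gamma$ is embedded. The points $\gamma(i)$ miss $G$, and $\gamma|[0,i]$ crosses $G$ algebraically $h_i-h_0$ times; we co-orient $B$ accordingly. Use $\mathrm{id}\times\gamma$ to regard $S^k\times\R$ as a subset of $\bd Y$.

Choose disjoint $k$-disks $d_+,d_-\subset\inte d$. Put $Z_0=S^k\times(-\infty,0]$ and, for $1\leq i\leq2e$,
\[
Z_i=\begin{cases}
d_+\times[i-1,i],& i\text{ odd},\\
(S^k-\inte d_-)\times[i-1,i],& i\text{ even}.
\end{cases}
\]
For $i\geq1$, $Z_i$ is a $(k+1)$-ball that meets the union of its predecessors in the boundary disk $d_+\times\{i-1\}$. Shrinking these balls one at a time shows that
\[
S=\bd(Z_0\cup\dots\cup Z_{2e})
\]
is a sphere isotopic to $S^k\times\{0\}$ in $S^k\times\R$, and hence in $\bd Y$.

The sphere $S$ consists of the spheres $S^k\times\{i\}$, alternately oriented, joined by tubes along $\bd d_\pm$. It lies in
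\[
\Theta=\bigl(S^k\times\{0,1,\dots,2e\}\bigr)\cup\bigl(\inte d\times[0,2e]\bigr),
\]
and filling in the tubes shows that it is homologous in $\Theta$ to $\sum_i(-1)^i\,S^k\times\{i\}$. The set $\Theta$ misses $\bd L=(\bd d\times G)\cup(d\times\bd G)$. It lifts to the cover, because it consists of the contractible set $\inte d\times[0,2e]$ together with spheres that miss $B$ and meet this set in disks. By the choice of $\gamma$, one lift puts each $S^k\times\{i\}$ in $U_{h_i}$. So $S$ has a lift representing $p\alpha$.

\emph{The knot.} Extend the isotopy from $S^k\times\{0\}$ to $S$ to an ambient isotopy of $\bd Y$, and use it to carry the product framing to $S$. Attach a thin $(k+1)$-handle along $S$ with this framing. The result is diffeomorphic to
\[
(S^k\times D^{l+1})\cup(D^{k+1}\times D^l)\cong D^n,
\]
and $L$ is a disk knot in it.

Up to homotopy, its complement $C$ is $Y-L$ with a $(k+1)$-cell attached along $S$. Since $S$ lifts, $\ell$ extends over $C$, where it is the linking number with $L$. The cover $\td C$ is obtained by attaching cells along spheres representing the classes $t^hp\alpha$. So $\HH_k(C)\cong\Omega/(p)$, generated by $\alpha$, and $\HH_i(C)=0$ for $i\neq k$. Finally, take $x\notin G\cup\gamma([0,2e])$. The sphere $S^k\times x$ misses the thin handle, so it lies in $X$, and it carries $\alpha$. Hence every $f_i$ is onto, so $c_i\sim1$ and $b_i\sim\lambda_i$.
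\end{proof}

\begin{corollary}\label{C: c}
Let $1\leq k<(n-1)/2$ and let $p$ be admissible. There is a disk knot in $D^n$ with $c_k\sim p$ and $c_{n-1-k}\sim\bar p$, and with all other $c_i$, and all $b_i$, similar to $1$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{P: b} in $D^{n+1}$, and let $K\subset S^n$ be the boundary knot. By Proposition \ref{P: dual}, the modules $\HH_*(S^n-K)$ have order $p$ in degree $k$ and order $\bar p$ in degree $n-1-k$, and vanish otherwise. Delete a small open standard ball pair around a point of $K$. This leaves a disk knot with $\HH_*(C)\cong\HH_*(S^n-K)$. Its boundary is unknotted, so $\HH_*(X)=0$. Therefore $b_i\sim1$ and $c_i\sim\lambda_i$.
\end{proof}

\subsection{The middle dimension}\label{S: mid}

Throughout this section, $c$ is an admissible polynomial with $c\sim\bar c$. We use Seifert's theorem \cite{Se}: \emph{$c$ is the Alexander polynomial of a smooth knot in $S^3$.} A Seifert matrix $V$ of that knot satisfies $\det(V-V')=1$ and $\det(V'-tV)\sim c$.

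\begin{remark}
Seifert's theorem is elementary, and we recall a standard proof. Evaluating $\bar c=\pm t^jc$ at $t=\pm1$ shows that the sign is $+$ and that $j$ is even. Hence $c\sim1+\sum_{i=1}^g\kappa_iw^i$, where $w=t-2+t^{-1}$ and $\kappa_i\in\Z$. On $\Z[x]/(x^g+\sum_i(-1)^i\kappa_ix^{g-i})$, let $T$ be the matrix of multiplication by $x$, and let $H$ be the matrix of the form taking $(u,v)$ to the coefficient of $x^{g-1}$ in $uv$. Then $H$ is unimodular, and $H$ and $HT$ are symmetric. For
$V=\left(\begin{smallmatrix}H^{-1}&I\\0&HT\end{smallmatrix}\right)$,
the difference $V-V'$ is the standard symplectic matrix. So $V$ is the Seifert matrix of a disk with $2g$ suitably twisted and linked bands, and $\det(V'-tV)\sim\det(I+wT)\sim c$.
\end{remark}

\subsubsection{Spinning about pairs of pants}

\begin{lemma}\label{L: pants}
For each $r\geq0$ there are a compact $2r$-manifold $N\subset\R^{2r}$ and a smooth map $\theta\colon N\to S^1$ with the following property. If $\ell$ is the winding number of $\theta$, then $\bd N$ is acyclic, $\HH_r(N)\cong\Omega$, and $\HH_i(N)=0$ for $i\neq r$.
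\end{lemma}

\begin{proof}
Let
\[
P=\{z\in\C:|z|\leq2,\ |z-1|\geq\tfrac12,\ |z+1|\geq\tfrac12\},\qquad \theta(z)=\frac{z^2-1}{|z^2-1|}.
\]
The three boundary circles have winding numbers $2,1,1$. By Lemma \ref{L: acyclic}, $\bd P$ is acyclic, so $\HH_*(P)\to\HH_*(P,\bd P)$ is an isomorphism. As $P\simeq S^1\vee S^1$, its chain complex is equivalent to the surjection $(t-1,t-1)\colon\Omega^2\to\Omega$. So its only homology is $\HH_1(P)\cong\Omega$.

Take $N=P^r\subset\C^r$ and $\theta(z_1,\dots,z_r)=\theta(z_1)\cdots\theta(z_r)$. The K\"unneth theorem gives $\HH_*(N)$ as stated. It also shows that $\HH_*(N)\to\HH_*(N,\bd N)$ is an isomorphism, so $\bd N$ is acyclic.
\end{proof}

\begin{proposition}\label{P: mid}
Let $n=2q+1$, $q\geq1$. There is a disk knot in $D^n$ with $c_q\sim c$ and with all other $c_i$, and all $b_i$, similar to $1$.
\end{proposition}

\begin{proof}
Let $D^1=[-1,1]$ and regard $D^2$ as the unit disk in $\C$. Cut open a classical knot with polynomial $c$ to obtain a proper arc $K\subset D^1\times\inte D^2$. Parametrize it by $u\mapsto(s(u),z(u))$, $u\in D^1$, with $(s(u),z(u))=(u,0)$ for $u$ near $\pm1$. Let $E=(D^1\times D^2)-K$. Then $\HH_1(E)$ has order $c$, and the other $\HH_i(E)$ vanish by Section \ref{S: nec}.

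Take $(N,\theta)$ from Lemma \ref{L: pants} with $r=q-1$, so that $n-2=2r+1$. Place $N\subset\R^{2r}$ in $\bd D^{n-2}$ and push its interior into $D^{n-2}$. It is then a proper two-sided hypersurface, with a bicollar $N\times D^1\subset D^{n-2}$ meeting $\bd D^{n-2}$ in $\bd N\times D^1$. Define a smooth proper embedding $D^{n-2}\to D^{n-2}\times D^2=D^n$ by
\[
(x,u)\mapsto\bigl(x,s(u),\theta(x)z(u)\bigr)\quad\text{on }N\times D^1,\qquad
y\mapsto(y,0)\quad\text{elsewhere}.
\]
Let $L$ be its image.

The map $(x,s,z)\mapsto(x,s,\theta(x)z)$ identifies $N\times E$ with the part of $C$ lying over $N\times D^1$. The linking number with $L$ restricts on the factor $E$ to the linking number with $K$. On the factor $N$ it restricts to the winding number of $\theta$, since $N\times\{(1,1)\}$ is carried into $D^{n-2}\times S^1$ by $x\mapsto(x,1,\theta(x))$.

The closure of the rest of $C$ is a product with the factor $D^2-0$, and so is its intersection with $N\times E$. Both are acyclic by Lemma \ref{L: acyclic}. Hence, by Lemma \ref{L: pants} and the K\"unneth theorem,
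\[
\HH_i(C)\cong\HH_i(N\times E)\cong\HH_{i-r}(E).
\]
This has order $c$ for $i=r+1=q$ and vanishes otherwise.

The same argument, applied over $\bd D^{n-2}$, shows that $(\bd D^{n-2}\times D^2)-L$ has the homology of $\bd N\times E$, which is acyclic. We obtain $X$ from this space by attaching $D^{n-2}\times S^1$ along $\bd D^{n-2}\times S^1$, so $X$ is acyclic too. Therefore $b_i\sim1$ and $c_i\sim\lambda_i$.
\end{proof}

\begin{remark}
For $n=5$, spinning the trefoil about $P$ gives a disk knot $D^3\subset D^5$ with $c_2\sim t^2-t+1$, so that $|c_2(-1)|=3$. This does not conflict with Levine's condition \cite{L66} that the value be a square for sphere knots. The boundary of the disk is knotted, although its rational Alexander modules vanish.
\end{remark}

\subsubsection{The matrix and discriminant conditions}

The form in the next proof is the one written down in \cite{F03}, following \cite{L77,T73}. What we supply is a choice of $\tau$ and $R$ for every $c$.

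\begin{lemma}\label{L: four}
A polynomial similar to $c$ satisfies condition {\rm(4)}.
\end{lemma}

\begin{proof}
Let $V$ be a Seifert matrix for $c$, of size $\omega$, and set
\[
J=V-V',\qquad R=V+V',\qquad\tau=VJ^{-1}.
\]
These are integer matrices because $\det J=1$. The matrix $R$ is symmetric, and $\det R=\pm c(-1)\neq0$. From $2V=R+J$ we get $2\tau=RJ^{-1}+I$. Therefore
\[
(R^{-1})'\tau R=\tfrac12(J^{-1}R+I)=J^{-1}V,
\]
which is an integer matrix. Since $\tau'=-J^{-1}V'$, we have $M=J^{-1}(V'-tV)$, and so $\det M\sim c$.

Let $A=\Lambda^\omega/M\Lambda^\omega$. It is annihilated by $\det M$, which is congruent to $\pm1$ modulo $t-1$, so $t-1$ is invertible on $A$. With $T=R^{-1}\tau$, put
\[
\Phi=(1-t)(M')^{-1}R=(t-1)(T+tT')^{-1}.
\]
The second expression gives $\bar\Phi'=-\Phi$. The first shows that $M'\Phi$ has entries in $\Lambda$. Hence $(x,y)\mapsto x'\Phi\bar y$ induces a skew Hermitian form $A\times A\to Q(\Lambda)/\Lambda$. Its discriminant is $\det\Phi=(1-t)^\omega\rho/\det M$, where $\rho=\det R$.
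\end{proof}

\subsection{Conclusion}\label{S: concl}

\begin{proof}[Proof of Theorem \ref{T: main}]
Conditions (1)--(3) are necessary by Section \ref{S: nec}, and Lemma \ref{L: four} shows that they imply (4).

Conversely, suppose that $a_{i-1},b_i,c_i$ satisfy (1)--(3). Note that $b_{n-2}\sim\bar a_0=1$. Form the boundary connected sum of the following knots:
\begin{itemize}
\item for each $1\leq k\leq n-3$, the knot of Proposition \ref{P: b} with $p=b_k$;
\item for each $1\leq k<(n-1)/2$, the knot of Corollary \ref{C: c} with $p=c_k$;
\item if $n=2q+1$, the knot of Proposition \ref{P: mid} with $c=c_q$.
\end{itemize}
By Lemma \ref{L: sum} and (2), this smooth disk knot has the prescribed $b_i$ and $c_i$. By Proposition \ref{P: dual} and (2), it has the prescribed $a_i$. By (1), it has the prescribed $\lambda_i$, $\mu_i$, and $\nu_j$.
\end{proof}

\begin{remark}
Theorem \ref{T: main} also classifies the polynomials of PL knots $S^{n-2}\subset S^n$ with at most point singularities. Following Fox and Milnor \cite{FM}, these are defined in \cite{F03} as the polynomials of the disk knot that remains after deleting an open regular neighborhood of an arc in the knot through all the singular points. Every disk knot arises in this way, from the sphere knot obtained by coning off its boundary.
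\end{remark}

\end{document}
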